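# Degree Complexity of Matrix Inversion: Higher Degrees and the Cremona Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K=I\circ J$ be the composition of matrix inversion $I$ and entrywise inversion $J$ on $q\times q$ matrices. Bedford and Truong computed the first dynamical degree of $K$. We extend their theorem in two directions. First, we estimate all the dynamical degrees: up to the middle dimension, $\log\delta_p(K)$ is comparable to $p\log(q^2/p)$, uniformly in $p$ and $q\ge5$, and the same holds on symmetric matrices. Second, we compute the first dynamical degree exactly for every word in $J$, partial inversions and permutations. It is the square of the spectral radius of the corresponding element of a Weyl group.

## §0. Introduction

Write ${\cal M}_q$ for the complex $q\times q$ matrices, and ${\cal S}_q\subset{\bf P}({\cal M}_q)$ for the symmetric ones. The involutions $I(x)=x^{-1}$ and $J(x)=(1/x_{i,j})$ act birationally on both projective spaces, and so does $K=I\circ J$.

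For a birational map $f$ of ${\bf P}^N$, let $\deg_p(f)$ be the number of points of a generic $p$-dimensional linear subspace that $f$ sends into a generic linear subspace of codimension $p$. The dynamical degrees and the algebraic entropy are
$$\delta_p(f)=\lim_{n\to\infty}\deg_p(f^n)^{1/n},\qquad h(f)=\max_p\log\delta_p(f).$$
Thus $\delta_1$ is the degree complexity. The number $h(f)$ bounds the topological entropy from above [DS].

**Theorem 1.** *Let $q\ge5$, let $f$ be $K$ or $K|_{{\cal S}_q}$, and let $N$ be the dimension of the space on which $f$ acts. For $1\le p\le N$,*
$$\left(\frac{q^2}{450\,p}\right)^{p}\le\delta_p(f)\le\left(\frac{e\,q^2}{p}\right)^{2p}.\tag{0.1}$$
*There is an absolute constant $c>0$ such that*
$$c\,p\log\frac{q^2}{p}\le\log\delta_p(f)\le5\,p\log\frac{q^2}{p}\qquad(1\le p\le N/2),\tag{0.2}$$
*and $c\,q^2\le h(f)\le q^2\log4$.*

Since $\delta_p(f)=\delta_{N-p}(f)$, the estimate (0.2) covers every intermediate degree.

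For the second theorem, fix $a,b\ge3$ and put $\ell=a+b$. Let ${\cal X}$ be the space of $a\times b$ matrices $x$ modulo rescaling of rows and columns. Scaling the first row and column to consist of ones identifies ${\cal X}$ birationally with ${\bf P}^{(a-1)(b-1)}$, and we measure degrees there.

The columns of $({\rm Id}\,|\,x)$ are $\ell$ points of ${\bf P}^{a-1}$, taken up to projective equivalence, so the symmetric group on $\ell$ letters acts on ${\cal X}$. Its elements include the permutations of rows and of columns, the partial inversions (pivots), and, when $a=b$, the map $I$. Together with $J$ they generate Coble's Cremona action of the Weyl group of the diagram $T_{2,a,b}$ (see [DO]).

Let $\epsilon_1,\dots,\epsilon_\ell$ be the standard basis of ${\bf R}^\ell$, and put $\alpha=\epsilon_1+\cdots+\epsilon_a$. To a transposition $g$ we attach its permutation matrix $M_g$, and to $J$ the reflection
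$$M_J(u)=u-\Big(\sum_{i\le a}u_i-\frac{a-2}{a}\sum_{i\le\ell}u_i\Big)\alpha.\tag{0.3}$$
For a word $f=g_1\circ\cdots\circ g_s$ in these generators, set $M_f=M_{g_s}\cdots M_{g_1}$.

**Theorem 2.** *There is a constant $C=C(a,b)$ such that every word $f$ satisfies*
$$C^{-1}\|M_f\|^2\le\deg(f)\le C\|M_f\|^2.$$
*Consequently $\delta_1(f)=sp(M_f)^2$, where $sp$ denotes the spectral radius.*

The map $K$ comes from lattice statistical mechanics. Its degree complexity on cyclic matrices was found in [BV] (see also [BK]), and [AMV] conjectured the same value for general and for symmetric matrices. Bedford and Truong [BT] proved that $\delta_1(K)$ is the largest modulus of a root of
$$\lambda^2-(q^2-4q+2)\lambda+1,\tag{0.4}$$
and Truong [T] settled the symmetric case. The theorem of [BT] is the case of Theorem 2 for the single word $I\circ J$ (see §5). To our knowledge the higher degrees of $K$ have not been studied; the survey [B] discusses why intermediate degrees are hard to compute. Log-concavity gives $\delta_1\le\delta_p\le\delta_1^p$ for $0<p<N$, which only places $h(K)$ between the orders $\log q$ and $q^2\log q$.

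Theorem 1 does not give the exact value of $\delta_p(K)$ for $2\le p\le N-2$, nor the asymptotic value of $h(K)/q^2$. We leave these questions open.

The main step for Theorem 1 is to construct linear spaces of symmetric matrices on which $K$ splits into as many as a constant times $q^2$ independent maps. These matrices are assembled from Hadamard-type blocks, in the spirit of Diţă's constructions [D]. Each factor is a map of the kind studied in [BV] and [BK].

For Theorem 2 we identify a group of divisor classes with a lattice in ${\rm Sym}^2{\bf R}^\ell$. A precedent is [HKT], where units on moduli spaces of del Pezzo surfaces are described by relations among squares of roots. Korepanov [Ko] used the quotient by rescalings and found theta function solutions of $K$ whose parameters evolve linearly. The maps in Theorem 2 act on the space of configurations. They differ from the pseudo-automorphisms of the blowup of one configuration studied in [PZ], whose first dynamical degree is the spectral radius itself.

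The plan is as follows. In §1 we prove the upper bound in Theorem 1. In §2 we construct the linear spaces, and in §3 we derive the lower bound. Sections 4 and 5, which do not depend on §§1–3, prove Theorem 2.

## §1. Basic properties of the degrees $\deg_p$

We use the following standard facts about birational maps of ${\bf P}^N$ (see [RS], [DS], [B]):

- $\deg_p(f\circ g)\le\deg_p(f)\deg_p(g)$.
- The numbers $\delta_p\ge1$ are invariant under birational conjugacy, and $\log\delta_p$ is concave in $p$.
- $\delta_p(f^{-1})=\delta_{N-p}(f)$.

By Bertini's theorem, the points counted by $\deg_p(f)$ may be taken to lie in any preassigned dense Zariski open set.

We have $K^{-1}=J\circ K\circ J$. So for both maps of Theorem 1, $\delta_p=\delta_{N-p}$, and by concavity $\delta_p$ is nondecreasing for $p\le N/2$.

**Proposition 1.1.** *Let $f$ be a birational map of ${\bf P}^N$, holomorphic on an open set $\Omega$. Let $L$ and $L'$ be arbitrary linear subspaces of dimension $p$ and codimension $p$, respectively. Then $\Omega\cap L\cap f^{-1}(L')$ has at most $\deg_p(f)$ isolated points.*

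*Proof.* Such a point is an isolated common zero of $p$ holomorphic functions of $p$ variables. By Rouché's theorem in several variables, a zero remains nearby after any sufficiently small perturbation of $L$ and $L'$. Given finitely many isolated points, we choose the perturbation so that the new pair is generic. $\square$

**Proposition 1.2.** *For $1\le p\le\dim{\cal S}_q$ we have $\delta_p(K|_{{\cal S}_q})\le\delta_p(K)$. For $1\le p\le q^2-1$,*
$$\delta_p(K)\le\binom{q^2-1}{p}^2.$$

*Proof.* The map $K^n$ is holomorphic at generic points of ${\cal S}_q$. Applying Proposition 1.1 with $L$ generic in ${\cal S}_q$ and $L'$ generic gives $\deg_p(K^n|_{{\cal S}_q})\le\deg_p(K^n)$. This proves the first inequality.

Put $N=q^2-1$. Over the matrices $x$ with no zero entry, the graph of $J$ is cut out by the $N$ bilinear equations $x_{i,j}y_{i,j}=x_{1,1}y_{1,1}$. Over the invertible matrices, the graph of $I$ is cut out by the $N$ bilinear equations which say that $xy$ is a scalar matrix.

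In both cases the points counted by $\deg_p$ are therefore isolated solutions of $N$ equations of bidegree $(1,1)$ on $L\times L'\cong{\bf P}^p\times{\bf P}^{N-p}$. By Bézout's theorem there are at most $\binom Np$ of them. Hence $\deg_p(K^n)\le\binom Np^{2n}$. $\square$

## §2. Construction of $\Lambda^\pm$

We apply $J$ entrywise to vectors and rectangular matrices as well. Note that $J(A\otimes B)=J(A)\otimes J(B)$.

For $r\ge3$, choose $u$ with $u+u^{-1}=2-r$, so that $u\ne0,1$. Let $P$ be the $r\times r$ Potts matrix, with $u$ on the diagonal and $1$ elsewhere. Let $\chi$ be the column vector $(1,\omega,\dots,\omega^{r-1})^T$, where $\omega=e^{2\pi i/r}$, so that $J(\chi)=\bar\chi$. Then
$$P\,J(P)=r\,{\rm Id},\qquad P\chi=(u-1)\chi,\qquad \chi^TP\chi=0,\tag{2.1}$$
and the last two identities also hold for $\bar\chi$.

Indeed, the diagonal entries of $P\,J(P)$ equal $r$, and the others equal $u+u^{-1}+r-2=0$. The second identity follows from $\sum_s\omega^s=0$. The third follows from $\sum_s\omega^{2s}=0$, which is where we need $r\ge3$.

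We also use the $k\times k$ Fourier matrix $F=(e^{2\pi ist/k})$. It is symmetric, and $F\,J(F)=k\,{\rm Id}$.

Now let $k\ge3$ and $m\ge2$ be integers with $q\ge3km+3$. Put
$$(r_0,k_0)=(q-3km,\,1),\qquad(r_i,k_i)=(3,k)\quad(1\le i\le m).$$
Let $P_i,u_i,\chi_i$ be the objects above for $r=r_i$, and let $F_i$ be the Fourier matrix of size $k_i$.

We divide a $q\times q$ matrix into blocks $x^{i,j}$ of size $r_ik_i\times r_jk_j$, where $0\le i,j\le m$. Let $\Lambda^+$ be the linear space of matrices with
$$x^{i,i}=c_i\,P_i\otimes F_i,\qquad x^{i,j}=(\chi_i\chi_j^T)\otimes B_{i,j}\quad(i\ne j).\tag{2.2}$$
Here $c_i\in{\bf C}$, and the $B_{i,j}$ are $k_i\times k_j$ matrices subject only to $B_{j,i}=B_{i,j}^T$. Define $\Lambda^-$ in the same way, with $\bar\chi_i$ in place of $\chi_i$. Both spaces consist of symmetric matrices.

**Proposition 2.1.** *Let $x\in\Lambda^\pm$ have no zero entry. Then $J(x)$ is invertible, and $K(x)\in\Lambda^\mp$ has coordinates*
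$$c_i'=\frac{c_i}{r_ik_i},\qquad B_{i,j}'=-c_i'c_j'(u_i-1)(u_j-1)\,F_i\,J(B_{i,j})\,F_j.\tag{2.3}$$

*Proof.* We treat $\Lambda^+$; the other case is the same. Write $J(x)=D+E$, where $D$ consists of the diagonal blocks and $E$ of the others. By (2.1), $D$ is invertible, and $D^{-1}$ has diagonal blocks $c_i'\,P_i\otimes F_i$. The off-diagonal blocks of $E$ are $(\bar\chi_i\bar\chi_j^T)\otimes J(B_{i,j})$.

Every term in every block of $ED^{-1}E$ contains a factor $\bar\chi_l^TP_l\bar\chi_l=0$. Thus $ED^{-1}E=0$, and
$$(D+E)^{-1}=D^{-1}-D^{-1}ED^{-1}.$$
The diagonal blocks of this matrix are those of $D^{-1}$. For $i\ne j$, its $(i,j)$ block is
$$-c_i'c_j'\,(P_i\bar\chi_i\bar\chi_j^TP_j)\otimes\big(F_i\,J(B_{i,j})\,F_j\big).$$
Since $P_i\bar\chi_i=(u_i-1)\bar\chi_i$ and $P_j$ is symmetric, this is (2.3). $\square$

So, up to nonzero scalar factors, the matrices $B_{i,j}$ with $i<j$ evolve independently of one another under the birational maps $\phi_{i,j}(B)=F_i\,J(B)\,F_j$.

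## §3. The induced map on the blocks

For $1\le i<j\le m$, the maps $\phi_{i,j}$ all equal one map $\phi$ of ${\bf P}({\cal M}_k)={\bf P}^{\nu-1}$, where $\nu=k^2\ge9$. We have $\phi=G\circ J$, where $G=F\otimes F$ satisfies $G\,J(G)=\nu\,{\rm Id}$. The next computation is the one made for cyclic matrices in [BV] and [BK]. We include it because $G$ is not the Fourier matrix of a cyclic group.

**Proposition 3.1.** *The degrees $d_n=\deg(\phi^n)$ satisfy $d_n\ge(k^2-3)^n$.*

*Proof.* Let $e_s$ be the coordinate points and $\Sigma_s$ the coordinate hyperplanes, and put $g_s=Ge_s$. No coordinate of $g_s$ vanishes, so $\phi$ is a local biholomorphism at $g_s$. The identity $G\,J(G)=\nu\,{\rm Id}$ gives $\phi(g_s)=e_s$.

Let $Y$ be the blowup of the $2\nu$ points $e_s$ and $g_s$, with exceptional hypersurfaces ${\cal E}_s$ and ${\cal G}_s$. The map $J$ is an automorphism of the complement of $\bigcup\Sigma_s$, and it interchanges $\Sigma_s$ with ${\cal E}_s$. So the induced map $\phi_Y$ acts by
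$$\Sigma_s\to{\cal G}_s\to{\cal E}_s\to G(\Sigma_s),$$
and it contracts no hypersurface. It follows that $(\phi_Y^n)^*=(\phi_Y^*)^n$ on $Pic(Y)$.

Let $H$ be the hyperplane class, and put ${\cal E}=\sum{\cal E}_s$ and ${\cal G}=\sum{\cal G}_s$. The linear system defining $J$ has degree $\nu-1$ and multiplicity $\nu-2$ at each $e_s$. Therefore
$$\phi_Y^*H=(\nu-1)H-(\nu-2){\cal E},\qquad\phi_Y^*{\cal E}={\cal G},\qquad\phi_Y^*{\cal G}=\sum_s\Sigma_s=\nu H-(\nu-1){\cal E}.$$
The characteristic polynomial of this transformation is $(t-1)(t^2-(\nu-2)t+1)$. Since $d_n$ is the coefficient of $H$ in $(\phi_Y^*)^nH$, the quantity $d_{n+1}-(\nu-2)d_n+d_{n-1}$ does not depend on $n$. From $d_0=1$, $d_1=\nu-1$ and $d_2=(\nu-1)^2$ we find that it equals $\nu$. By induction, $d_{n+1}\ge(\nu-3)d_n$. $\square$

**Proposition 3.2.** *If $k\ge3$, $q\ge3km+3$ and $1\le p\le\binom m2$, then*
$$\delta_p(K|_{{\cal S}_q})\ge(k^2-3)^p.$$

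*Proof.* Fix $n$, and select $p$ of the pairs $1\le i<j\le m$. Call a matrix $B_{i,j}$ *regular* if it and its first $n-1$ images under $\phi_{i,j}$ have no zero entry. Since $\phi_{i,j}$ is birational, this is a dense Zariski open condition.

Let $\eta$ be a generic linear form on ${\cal M}_k$. A generic affine line $\Gamma\subset{\cal M}_k$ contains $d_n$ regular points $B$ with $\eta(\phi^n(B))=0$.

Consider the matrices in $\Lambda^+$ for which all $c_i=1$, each selected $B_{i,j}$ lies on $\Gamma$, and the remaining $B_{i,j}$ with $i<j$ have fixed regular values. They form an affine $p$-plane not containing $0$. Let $L\subset{\cal S}_q$ be the projective $p$-plane that it determines.

For a matrix in either $\Lambda^+$ or $\Lambda^-$, the upper left $k\times k$ corner of the block $x^{i,j}$ is $B_{i,j}$. Let $L'\subset{\cal S}_q$ be the subspace where $\eta$ vanishes on this corner for each selected pair. It has codimension $p$.

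By Proposition 2.1, $K^n$ is holomorphic at every point of the affine plane whose blocks are all regular. At such a point, the condition $K^n(x)\in L'$ says that $\eta(\phi^n(B_{i,j}))=0$ for each selected pair. These $p$ equations involve separate variables, so they have $d_n^{\,p}$ isolated solutions. Propositions 1.1 and 3.1 now give
$$\deg_p(K^n|_{{\cal S}_q})\ge d_n^{\,p}\ge(k^2-3)^{np}.\qquad\square$$

*Proof of Theorem 1.* The upper bounds in (0.1) and for $h(f)$ follow from Proposition 1.2, because $\binom{q^2-1}{p}$ is at most $(eq^2/p)^p$ and at most $2^{q^2}$. When $p\le N/2$ we have $\log(q^2/p)\ge\log2$, and the upper bound in (0.2) follows.

For the lower bound in (0.1), let $m\ge2$ be the least integer with $\binom m2\ge p$. Then $p\ge\binom{m-1}2+1$, which implies $m^2\le9p/2$. Put $k=\lfloor(q-3)/3m\rfloor$. Then $q\le3m(k+1)+2\le m(3k+4)$, so
$$q^2/p\le\tfrac92(3k+4)^2.$$
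If $k\le2$, then $q^2/p\le450$, and the bound holds because $\delta_p\ge1$. If $k\ge3$, then $q^2/p\le450(k^2-3)$, and the bound follows from Propositions 3.2 and 1.2.

It remains to prove the lower bound in (0.2). Put $p_0=\lfloor q^2/450^2\rfloor$.

- If $p\le p_0$, then (0.1) gives $\log\delta_p\ge\frac12p\log(q^2/p)$.
- If $q\ge450$ and $p_0<p\le N/2$, then monotonicity gives $\log\delta_p\ge p_0\log450\ge q^2/450^2$, while $p\log(q^2/p)\le q^2$.
- Finitely many pairs $(p,q)$ with $5\le q<450$ remain. For these, $\delta_p\ge\delta_1>1$ by [BT] and [T].

Taking $p=\lfloor N/2\rfloor$ in (0.2), and decreasing $c$ if necessary, gives the lower bound for $h(f)$. $\square$

## §4. The class group of ${\cal X}$

We represent a point of ${\cal X}$ by an $a\times\ell$ matrix $y$ with columns $y_1,\dots,y_\ell$. The field ${\bf C}({\cal X})$ consists of the rational functions of $y$ that are unchanged by the left action of $GL_a$ and by rescaling the columns.

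Call a nonzero polynomial $G(y)$ an *invariant* if it is $SL_a$-invariant and homogeneous, of some degree $d_i(G)$, in each $y_i$. For example, each $a$-element set $S$ of columns has a determinant $[S]$, which is an irreducible invariant.

The group $SL_a\times({\bf C}^*)^\ell$ is connected, and $SL_a$ has no nontrivial characters. So the irreducible factors of an invariant are invariants. Likewise, the nonzero elements of ${\bf C}({\cal X})$ are exactly the quotients $G/G'$ of coprime invariants with $d_i(G)=d_i(G')$ for all $i$.

For an irreducible subvariety $Z$ of an affine space and a rational function $\varphi$, let ${\rm ord}_Z\varphi$ be the multiplicity of the numerator at a generic point of $Z$, minus that of the denominator. Equivalently, it is the order at $t=0$ of $\varphi(z+tw)$, where $z\in Z$ is generic and $w$ is generic in a linear subspace that maps onto the normal space of $Z$ at $z$.

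Let ${\cal D}$ be the set consisting of the following subvarieties:

- the hypersurfaces $\{G=0\}$, where $G$ is an irreducible invariant (we denote them simply by $G$);
- the loci $\Delta_{i,j}=\{y_i\wedge y_j=0\}$ for $i<j$.

A *divisor* is a finite integer combination of elements of ${\cal D}$. The *principal* divisors are ${\rm div}\,\varphi=\sum_{Z\in{\cal D}}({\rm ord}_Z\varphi)Z$, for nonzero $\varphi\in{\bf C}({\cal X})$. We define the class of a divisor, an element of ${\rm Sym}^2{\bf R}^\ell$, by linearity from
$${\rm cl}(\Delta_{i,j})=(\epsilon_i-\epsilon_j)^2,\qquad{\rm cl}(G)=a\sum_id_i(G)\,\epsilon_i^2-\sum_{i<j}({\rm ord}_{\Delta_{i,j}}G)(\epsilon_i-\epsilon_j)^2.\tag{4.1}$$
The second formula is additive under products, so it also holds for reducible invariants. Put $\epsilon_S=\sum_{i\in S}\epsilon_i$.

**Proposition 4.1.** *A divisor is principal if and only if its class is zero. Moreover, ${\rm cl}([S])=\epsilon_S^2$.*

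*Proof.* Any divisor can be written as $G-G'+\sum n_{i,j}\Delta_{i,j}$, with $G$ and $G'$ coprime invariants. Its class is
$$a\sum_i\big(d_i(G)-d_i(G')\big)\epsilon_i^2+\sum_{i<j}\big(n_{i,j}-{\rm ord}_{\Delta_{i,j}}(G/G')\big)(\epsilon_i-\epsilon_j)^2.$$
The elements $\epsilon_i^2$ and $(\epsilon_i-\epsilon_j)^2$ form a basis of ${\rm Sym}^2{\bf R}^\ell$. So the class vanishes exactly when $G/G'\in{\bf C}({\cal X})$ and the divisor is ${\rm div}(G/G')$.

The determinant $[S]$ has degree one in each $y_i$ with $i\in S$. It vanishes to order one on $\Delta_{i,j}$ if $i,j\in S$, and to order zero otherwise. Its class is therefore
$$a\sum_{i\in S}\epsilon_i^2-\sum_{i<j,\ i,j\in S}(\epsilon_i-\epsilon_j)^2=\epsilon_S^2.\qquad\square$$

Next we pass to the chart $y=({\rm Id}\,|\,x)$. We index the rows of $x$ by $A=\{1,\dots,a\}$ and its columns by $B=\{a+1,\dots,\ell\}$. An element of ${\bf C}({\cal X})$ becomes a function of $x$ that is unchanged by rescaling rows and columns.

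The set $\{[A]\ne0\}$ is isomorphic to $GL_a\times{\bf C}^{a\times b}$. So the hypersurfaces in ${\cal D}$ other than $[A]$ correspond bijectively, with the same orders of vanishing, to the irreducible hypersurfaces of ${\bf C}^{a\times b}$ that are invariant under rescaling. In particular, $\Sigma_{i,j}=\{x_{i,j}=0\}$ corresponds to $[(A\setminus\{i\})\cup\{j\}]$, and it has class $(\alpha-\epsilon_i+\epsilon_j)^2$.

**Proposition 4.2.** *Let $0\ne\varphi\in{\bf C}({\cal X})$, let $i<i'$ be in $A$, and let $j<j'$ be in $B$.*

1. *${\rm ord}_{\Delta_{i,j}}\varphi$ is the order of $\varphi$ in the variable $1/x_{i,j}$.*
2. *${\rm ord}_{\Delta_{j,j'}}\varphi$ is the order of $\varphi$ along the locus where columns $j$ and $j'$ of $x$ are proportional.*
3. *${\rm ord}_{\Delta_{i,i'}}\varphi$ is the order of $\varphi$ along the locus where rows $i$ and $i'$ of $x$ are proportional.*
4. *${\rm ord}_{[A]}\varphi$ is the order of $\varphi$ along the locus of matrices $x$ of rank one.*

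*Proof.* Let $e_1,\dots,e_a$ be the standard basis of ${\bf C}^a$. Statement (2) is immediate. For (1), we take column $j$ of $x$ to be $e_i+tw$, with $w$ generic subject to $w_i=0$. Dividing this column by $t$ gives $x_{i,j}=1/t$, with all other entries generic.

For (3) and (4), write $y=(y_A\,|\,y_B)$, so that $x=y_A^{-1}y_B$. Let $\rho_1,\dots,\rho_a$ be the rows of $y_B$, which are generic.

In (3), we use $GL_a$ and a rescaling to normalize a generic arc through $\Delta_{i,i'}$ so that $y_s=e_s$ for $s\in A\setminus\{i'\}$ and $y_{i'}=e_i+te_{i'}$. Rows $i$ and $i'$ of $x$ are then $\rho_i-\rho_{i'}/t$ and $\rho_{i'}/t$, and every other row $s$ is $\rho_s$. After rescaling, these two rows become $\rho_{i'}-t\rho_i$ and $\rho_{i'}$. Up to rescaling, this arc passes through a generic point of the stated locus in a generic normal direction.

In (4), we normalize so that $y_s=e_s$ for $s<a$ and $y_a=\sum_{s<a}\gamma_se_s+te_a$, with generic $\gamma_s$. Then the matrix $tx$ has last row $\rho_a$, and its row $s$ is $-\gamma_s\rho_a+t\rho_s$ for $s<a$. This arc passes through a generic matrix of rank one in a generic normal direction. $\square$

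## §5. The induced map on the class group

A linear map $M$ of ${\bf R}^\ell$ acts on ${\rm Sym}^2{\bf R}^\ell$ by $u^2\mapsto(Mu)^2$. We denote this action by $M^{(2)}$.

**Proposition 5.1.** *For every word $f$ there is a permutation $f^*$ of ${\cal D}$ such that*
$${\rm div}(\varphi\circ f)=f^*{\rm div}\,\varphi,\qquad{\rm cl}(f^*Z)=M_f^{(2)}{\rm cl}(Z)$$
*for all nonzero $\varphi\in{\bf C}({\cal X})$ and all $Z\in{\cal D}$.*

*Proof.* It suffices to treat the generators. For a transposition of two columns of $y$, the statement is clear from (4.1). So we consider $J$.

The map $J$ is an automorphism of the torus $\{x_{i,j}\ne0\text{ for all }i,j\}$, and it carries rescalings to rescalings. Hence it permutes the hypersurfaces in ${\cal D}$ other than $[A]$ and the $\Sigma_{i,j}$, and it preserves orders of vanishing along them.

Within the torus, $J$ maps each of the loci in Proposition 4.2 (2), (3), (4) onto itself, so it preserves the order along each. By Proposition 4.2 (1), it interchanges the orders along $\Sigma_{i,j}$ and $\Delta_{i,j}$. We therefore complete the definition of $J^*$ by
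$$[A]\mapsto[A],\qquad\Delta_{i,i'}\mapsto\Delta_{i,i'},\qquad\Delta_{j,j'}\mapsto\Delta_{j,j'},\qquad\Sigma_{i,j}\leftrightarrow\Delta_{i,j},\tag{5.1}$$
where $i,i'\in A$ and $j,j'\in B$. With this definition, ${\rm div}(\varphi\circ J)=J^*{\rm div}\,\varphi$.

Since $J^*$ preserves principal divisors, Proposition 4.1 shows that it induces a linear map on classes. By (0.3), $M_J$ sends $\alpha$ to $-\alpha$, fixes $\epsilon_i-\epsilon_{i'}$ and $\epsilon_j-\epsilon_{j'}$, and interchanges $\epsilon_j-\epsilon_i$ with $\alpha-\epsilon_i+\epsilon_j$. So the induced map agrees with $M_J^{(2)}$ on the classes of all the divisors in (5.1).

It remains to see that these classes span ${\rm Sym}^2{\bf R}^\ell$. Let $V$ be the hyperplane $\sum u_i=0$, so that ${\bf R}^\ell=V\oplus{\bf R}\alpha$. The classes of the loci $\Delta$ span ${\rm Sym}^2V$, and ${\rm cl}([A])=\alpha^2$. The classes of the $\Sigma_{i,j}$ then supply the products $\alpha\cdot(\epsilon_j-\epsilon_i)$, which span $\alpha\cdot V$. $\square$

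*Proof of Theorem 2.* Constants below depend only on $a$ and $b$. We use the Euclidean norm on ${\bf R}^\ell$.

The coordinates on ${\cal X}$ are the cross-ratios
$$\xi_{i,j}=\frac{x_{1,a+1}\,x_{i,j}}{x_{1,j}\,x_{i,a+1}},\qquad 1<i\le a,\quad a+1<j\le\ell.$$
For $\varphi=G/G'$ in lowest terms, put $|\varphi|=\sum_id_i(G)$. Substituting the normal form of $y$ shows that the degree of $\varphi$ in the variables $\xi$ is at most $|\varphi|$. Conversely, $|\varphi|$ is at most a constant times this degree, because each $\xi_{i,j}$ is a quotient of products of two determinants. It follows that
$$\deg(f)\le C\max_{i,j}|\xi_{i,j}\circ f|,\qquad|\varphi\circ f|\le C\,|\varphi|\deg(f).\tag{5.2}$$

For the upper bound, note that the positive part of ${\rm div}\,\xi_{i,j}$ is a fixed finite sum of elements $Z\in{\cal D}$. By Proposition 5.1, the numerator of $\xi_{i,j}\circ f$ is the product of those $f^*Z$ which are hypersurfaces. Each has a class of norm at most $C\|M_f\|^2$. By (4.1), the degrees $d_i(G)$ are linear functions of ${\rm cl}(G)$. So $|\xi_{i,j}\circ f|\le C\|M_f\|^2$, and we apply (5.2).

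For the lower bound, observe that the vectors $\epsilon_S$ span ${\bf R}^\ell$. So for some $S$, the vector $u=M_f\epsilon_S$ satisfies $\|u\|\ge C^{-1}\|M_f\|$. The element $f^*[S]\in{\cal D}$ has class $u^2$.

If $f^*[S]$ is one of the $\Delta_{i,j}$, then $\|u\|^2=2$. In that case $\|M_f\|$ is bounded, and there is nothing to prove.

Otherwise $f^*[S]$ is an irreducible invariant $G$. Comparing the coefficients of the monomial $\epsilon_i^2$ in (4.1) gives $u_i^2\le a\,d_i(G)$. Let $\varphi_S$ be a cross-ratio, composed with a permutation, which vanishes on $[S]$. By Proposition 5.1, $G$ divides the numerator of $\varphi_S\circ f$. Hence, by (5.2),
$$\|u\|^2\le a\sum_id_i(G)\le a\,|\varphi_S\circ f|\le C\deg(f).$$

Finally, we apply both bounds to the word $f^n$, whose matrix is $M_f^n$, and take $n$-th roots. This gives $\delta_1(f)=sp(M_f)^2$. $\square$

We finish by recovering the theorem of [BT]. Take $a=b=q$, and let $\bar K$ be the map induced by $K$ on ${\cal X}$. Since $(x\,|\,{\rm Id})$ is equivalent to $({\rm Id}\,|\,x^{-1})$, the map $I$ is the permutation $i\leftrightarrow i+q$. With $\beta=\epsilon_B$, the matrix $M=M_JM_I$ acts by
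$$M\alpha=(q-2)\alpha+\beta,\qquad M\beta=-\alpha.$$
On the vectors whose coordinates sum to zero over both $A$ and $B$, it acts as an involution. So $sp(M)$ is the largest modulus of a root of $t^2-(q-2)t+1$. The squares of these roots are the roots of (0.4).

To compare $K$ with $\bar K$, write $x=D_1\bar xD_2$, with $\bar x$ in normal form and $D_1,D_2$ diagonal. Then $K(x)=D_2K(\bar x)D_1$. Iterating, we see that $K^n(x)$ is $\bar K^n(\bar x)$ multiplied by $D_1$, $D_2$, and $2n$ further diagonal matrices, each a fixed rational function of some $\bar K^t(\bar x)$ with $t<n$. Therefore
$$C^{-1}\deg(\bar K^n)\le\deg(K^n)\le C\sum_{t\le n}\deg(\bar K^t),$$
and $\delta_1(K)=\delta_1(\bar K)=sp(M)^2$.
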